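\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\LL}{\mathbb L_{\omega_1,\omega_1}}
\newcommand{\Hh}{H_{\rm hom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\val}{{\rm val}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Sk}{{\rm Sk}}

\begin{document}

\title{Hanf number for the number of homogeneous models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keisler and Morley proved, under GCH, that the number of homogeneous models of a
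countable first order theory does not increase along the uncountable regular
cardinals. We deal with the question of where it becomes constant. For every
sentence $\psi$ of $\LL$ we construct a countable complete theory which, whenever
$\mu=\mu^{\aleph_0}$ and $2^\mu=\mu^+$, has exactly two homogeneous models of
cardinality $\mu^+$ if $\psi$ has a model of cardinality $\ge\mu$, and exactly one
otherwise. So the number may first change right after the first inaccessible
cardinal, and consistently above a measurable cardinal. If $V=L$, the Hanf number
of the problem is exactly the L\"owenheim number of second order logic with real
parameters.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and results}\

For a countable complete first order theory $T$, let $h_T(\chi)$ be the number of
homogeneous models of $T$ of cardinality $\chi$, up to isomorphism. Keisler and
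Morley \cite{KM} showed that such a model is determined by its cardinality and its
diagram, that is, the set of types over $\emptyset$ which it realizes. They deduced
that under GCH the function $h_T$ is non-increasing on the uncountable regular
cardinals. So it is eventually constant, and their theorem leaves the following.

\begin{question}\label{q}
From which cardinal on is $h_T$ constant, for all countable $T$? In particular, is
it enough to pass the Hanf numbers for omitting types, $\beth_{\omega_1}$ for one
type and at most $\beth_{(2^{\aleph_0})^+}$ for a set of types?
\end{question}

We call this cardinal $\Hh$; Definition \ref{defH} gives it a meaning without GCH.

Shelah \cite{Sh3} proved that a stable diagram has arbitrarily large homogeneous
models; see also Grossberg--Lessmann \cite{GL}. Kudaibergenov studied the questions
of Keisler and Morley and the number of homogeneous models in \cite{Ku1},
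\cite{Ku2}, and gave sufficient conditions for the existence of arbitrarily large
ones in \cite{Ku3}. Existence is a matter of amalgamation over sets. For coloring
classes, amalgamation can hold for long and then fail
(Baldwin--Kolesnikov--Shelah \cite{BKS}), but in a countable vocabulary the Hanf
number for this is $\beth_{\omega_1}$ (Kolesnikov--Lambie-Hanson \cite{KLH}).
Baldwin and Boney \cite{BB} bounded Hanf numbers for amalgamation by a strongly
compact cardinal. We know of no earlier example in which $h_T$ changes above
$\beth_{(2^{\aleph_0})^+}$.

The answer to the second part of \ref{q} is negative. Our main result, Theorem
\ref{main}, attaches in ZFC to each sentence $\psi\in\LL$ a countable complete
theory $T$ such that, for every infinite $\mu=\mu^{\aleph_0}$,
\[
\begin{array}{c}
\text{$T$ has a $\mu^+$-homogeneous model which is not $\mu^+$-saturated}\\
\text{if and only if $\psi$ has a model of cardinality $\ge\mu$.}
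\end{array}
\]
Moreover the $\aleph_1$-homogeneous models of $T$ have at most two diagrams, so the
change is visible in $h_T$. For example, under GCH there is a theory with two
homogeneous models in each uncountable regular cardinal up to the first
inaccessible, and one in each larger regular cardinal.

Let $H(\LL)$ be the Hanf number of $\LL$, and let $\ell$ be the L\"owenheim number
of second order logic with real parameters. In \S3 we obtain
\[
\beth_{(2^{\aleph_0})^+}<H(\LL)\le\Hh\le\ell .
\]
If $V=L$ then $\Hh=\ell$, which answers the first part of \ref{q} there. We do not
claim an exact value in ZFC. We do show that, relative to large cardinals, ZFC does
not decide whether $\Hh$ exceeds the first measurable cardinal.

Several known ideas are used. Baldwin--Shelah \cite{BS} and Shelah \cite{Sh1048}
found Hanf numbers of this size for models which omit a type and have a saturated
\emph{reduct}. In \cite{Sh1048} infinite quantifier blocks are eliminated by naming
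sequences with single elements, through unary functions, and we name sequences in
the same way. In those papers the expansion which carries the coding need not be
homogeneous. Here the whole model has to be, and all the other diagrams of the
theory have to be counted. That amalgamating two points can require a coloring of
the base is the mechanism of \cite{BKS} and \cite{KLH}. A dense order keeps the
number of diagrams finite, as in Ehrenfeucht's theory with three countable models.

\subsection{Preliminaries}\

\begin{notation}
1) $T$ is a countable complete first order theory with infinite models. We allow
finitely many sorts, which can be replaced by unary predicates as usual. In a
substructure, some sorts may be empty.

\noindent
2) $\mu,\chi,\kappa$ are infinite cardinals.

\noindent
3) $\LL$ allows countable conjunctions and disjunctions, and quantification over
countable sets of variables. $H(\LL)$ is the least $\mu$ such that every sentence of
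$\LL$ with a model of cardinality $\ge\mu$ has arbitrarily large models.
\end{notation}

\begin{definition}
1) $M$ is \emph{$\chi$-homogeneous} when every partial elementary map from $M$ to $M$
of cardinality $<\chi$ can be extended to any further element of $M$. It is
\emph{homogeneous} when it is $\|M\|$-homogeneous.

\noindent
2) The \emph{diagram} $D(M)$ is the set of types over $\emptyset$ of finite tuples
from $M$, and $D(T)$ is the set of all complete types of $T$ in finitely many
variables. A subset of a model of $T$ is a \emph{$D$-set} when the types of all its
finite tuples lie in $D$. A \emph{$D$-model} is a model of $T$ which is a $D$-set.

\noindent
3) Following \cite{Sh3}, $D$ is \emph{$\chi$-good} when $D=D(M)$ for some
$\chi$-homogeneous $M\models T$ of cardinality $\ge\chi$. Let $g_T(\chi)$ be the
number of $\chi$-good diagrams.
\end{definition}

The following is from \cite{KM}; see also \cite{Sh3} and \cite[\S2]{GL}.

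\begin{fact}\label{km}
1) Let $M$ be $\chi$-homogeneous, $B$ a $D(M)$-set of cardinality $\le\chi$, and
$A\subseteq B$ of cardinality $<\chi$. Then every elementary map from $A$ to $M$
extends to $B$. In particular:
\begin{enumerate}
\item[(a)] a complete type over a subset of $M$ of cardinality $<\chi$ is realized
in $M$ if its restrictions to finite sets are;
\item[(b)] if $D(M)=D(T)$ then $M$ is $\chi$-saturated.
\end{enumerate}
2) Homogeneous models with the same cardinality and diagram are isomorphic.
\end{fact}

\begin{remark}\label{ls}
1) Clearly $g_T$ is non-increasing, so it takes finitely many values.

\noindent
2) Let $\chi$ be regular and uncountable. If $D$ is $\chi$-good, then this has a
witness of cardinality at most $\chi^{<\chi}$: inside any witness, start from $\chi$
elements and realizations of the members of $D$, and close in $\chi$ steps under
Skolem functions and under witnesses for homogeneity. So by \ref{km}(2),
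$g_T(\chi)=h_T(\chi)$ whenever $\chi=\chi^{<\chi}>\aleph_0$.
\end{remark}

\begin{definition}\label{defH}
1) $\Hh$ is the least infinite cardinal such that every $g_T$ is constant on the
uncountable regular cardinals $\ge\Hh$. Under GCH we may write $h_T$ for $g_T$ here.

\noindent
2) Call an ordinal $\alpha$ \emph{described} when, for some $r\subseteq\omega$ and
first order sentence $\varphi$, it is the least ordinal $>\omega$ with
$(V_\alpha,\in,r)\models\varphi$. Let $\ell=\sup\{|V_\alpha|:\alpha$ is
described$\}$. This is the usual set theoretic form of the L\"owenheim number of
second order logic with real parameters, and the only form that we use.
\end{definition}

\section{The combinatorial frame}

First we define coloring problems on $\omega$-sequences from a set $X$. Second, we
reduce their requirements to finite ones (\ref{finite}). Lastly, we represent the
statement ``$\psi$ has a model of cardinality $\ge|X|$'' by such a problem
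(\ref{rep}).

\begin{definition}
1) For a set $X$, let $I(X)$ be the set of pairs $a=(a_0,a_1)$ of one-to-one
functions from $\omega$ to $X$.

\noindent
2) Fix two variables $a,a'$ and function symbols $f_j$ $(j<\omega)$. The
\emph{basic statements} are
\[
z_\varepsilon(n)=z'_\delta(m)\qquad\text{and}\qquad f_j(z,z')=k,
\]
where $z,z'\in\{a,a'\}$, $\varepsilon,\delta<2$ and $n,m,j,k<\omega$. A \emph{rule}
is a finite Boolean combination of basic statements. A \emph{Borel rule} is obtained
from them by negations and countable conjunctions and disjunctions.

\noindent
3) A \emph{solution on $X$} of a family of Borel rules is a sequence of functions
$f_j:I(X)^2\to\omega$ which makes each of them true for all $a,a'\in I(X)$.
\end{definition}

A family solvable on $X$ is solvable on every set of cardinality $\le|X|$, by
restriction. The next claim is the standard elimination of infinite connectives.

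\begin{claim}\label{finite}
For every Borel rule $\Theta$ there is a sequence
$\Sigma=\langle\sigma_m:m<\omega\rangle$ of rules, solvable on the same sets as
$\Theta$, such that $\sigma_m$ mentions $f_j$ only for $j\le m$.
\end{claim}

\begin{proof}
We may assume that in $\Theta$ negations apply only to basic statements, that
conjunctions and disjunctions are indexed by $\omega$, and that infinitely many
function symbols are unused. Give each of the countably many subformulas $\theta$
its own unused symbol, and write $f_\theta$ for its value at $(a,a')$. Take the
following rules:
\begin{enumerate}
\item[(a)] $f_\Theta\ne0$;
\item[(b)] $f_\theta\ne0\to\theta$, when $\theta$ is basic or negated basic;
\item[(c)] $f_\theta\ne0\to f_{\theta_n}\ne0$, when $\theta=\bigwedge_i\theta_i$
and $n<\omega$;
\item[(d)] $f_\theta=n+1\to f_{\theta_n}\ne0$, when $\theta=\bigvee_i\theta_i$
and $n<\omega$.
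\end{enumerate}
In a solution of these, $f_\theta\ne0$ implies $\theta$, by induction on $\theta$.
So $\Theta$ holds. Conversely, given a solution of $\Theta$, put $f_\theta=0$ where
$\theta$ is false. Where it is true put $f_\theta=1$, except that for a disjunction
put $f_\theta=n+1$ with $\theta_n$ true. Finally list the rules, inserting
tautologies to meet the demand on the indices.
\end{proof}

\begin{theorem}[Representation]\label{rep}
For every sentence $\psi\in\LL$ there is a sequence $\Sigma$ of rules as in
\ref{finite} such that:
\begin{enumerate}
\item[(A)] if $\psi$ has a model of cardinality $\ge|X|$, then $\Sigma$ is solvable
on $X$;
\item[(B)] if $X$ is uncountable and $\Sigma$ is solvable on $X$, then $\psi$ has a
model of cardinality $\ge|X|$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{finite} it is enough to find one Borel rule $\Theta$ with these properties.

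\medskip\noindent
\underline{Stage A}: Preparations.

We may assume that the vocabulary of $\psi$ is countable and relational. Replace
equality by a new predicate $\doteq$, add the conjunct that $\doteq$ is a congruence,
and push negations down to the atomic formulas. Call the result $\psi^*$. We may
assume that its variables are among $x_i$ $(i<\omega)$. Let $\Delta$ be the countable
set consisting of its subformulas and $\neg(x_0\doteq x_1)$. For $u\subseteq\omega$
write $\bar x_u=\langle x_i:i\in u\rangle$.

Fix a bijection $\langle\cdot,\cdot,\cdot\rangle:\omega^3\to\omega$. For $a\in I(X)$,
let $\rho_a(i,l)$ be the least $k$ such that $a_0$ and $a_1$ agree at
$\langle i,l,k\rangle$, and $0$ if there is none. Define an assignment
$s_a:\omega\to{}^\omega X$ by
\[
s_a(i)=\langle a_0(\rho_a(i,l)):l<\omega\rangle .
\]
\begin{enumerate}
\item[$(*)_1$] If $X$ is uncountable, every $s:\omega\to{}^\omega X$ is $s_a$ for
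some $a\in I(X)$.
\end{enumerate}
[Why? Choose a one-to-one $a_0$ and a function $\rho$ with
$s(i)(l)=a_0(\rho(i,l))$. Let $a_1$ agree with $a_0$ at the numbers
$\langle i,l,\rho(i,l)\rangle$, and elsewhere take distinct values outside the range
of $a_0$.]

\medskip\noindent
\underline{Stage B}: The rule.

The unknowns are, for each $a$, a set $t(a)\subseteq\Delta$ and functions
$w^a_\varphi:\omega^2\to\omega$ for $\varphi\in\Delta$. They amount to countably many
natural numbers, which we store in the values $f_j(a,a)$. Let $\Theta(a,a')$ say the
following, for all relevant members of $\Delta$.
\begin{enumerate}
\item[(a)] $\psi^*\in t(a)$. If $s_a(0)$ and $s_a(1)$ are different constant
sequences, then $\neg(x_0\doteq x_1)\in t(a)$.
\item[(b)] If $R(x_{i_1},\dots,x_{i_n})\in t(a)$ and
$\neg R(x_{j_1},\dots,x_{j_n})\in t(a')$, then $s_a(i_k)\ne s_{a'}(j_k)$ for some $k$.
\item[(c)] If a conjunction is in $t(a)$, so are all its conjuncts. If a disjunction
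is in $t(a)$, so is one of its disjuncts.
\item[(d)] If $\forall\bar x_u\vartheta\in t(a)$ and $s_a,s_{a'}$ agree outside $u$,
then $\vartheta\in t(a')$.
\item[(e)] Suppose $\varphi=\exists\bar x_u\vartheta\in t(a)$. Then
$w^a_\varphi(i,l)=\rho_a(i,l)$ for all $i\notin u$ and all $l$. If in addition
$s_{a'}(i)(l)=a_0(w^a_\varphi(i,l))$ for all $i,l$, then $\vartheta\in t(a')$.
\end{enumerate}
This is a Borel rule: it refers only to the unknown numbers and to equalities between
entries of $a,a'$, and all its quantifiers range over fixed countable sets.

\medskip\noindent
\underline{Stage C}: Proof of (B).

Given a solution, define a structure $N$ with universe ${}^\omega X$ by
\[
R^N=\{(s_a(i_1),\dots,s_a(i_n)):a\in I(X),\ R(x_{i_1},\dots,x_{i_n})\in t(a)\}.
\]
By induction on $\varphi\in\Delta$, for all $a$, if $\varphi\in t(a)$ then
$N\models\varphi[s_a]$. For atomic formulas this is the definition, and for their
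negations it is (b). For connectives use (c), and for quantifiers use (d) and (e)
together with $(*)_1$. So $N\models\psi^*$, and the quotient of $N$ by $\doteq$ is a
model of $\psi$. By (a) and $(*)_1$, different constant sequences remain different in
the quotient.

\medskip\noindent
\underline{Stage D}: Proof of (A).

Let $N\models\psi$ with $X\subseteq N$, and interpret $\doteq$ as equality. Choose
Skolem functions for the existential formulas in $\Delta$; these are countably many
functions from ${}^\omega N$ to $N$. For a countable $Z\subseteq X$ let $\Sk(Z)$ be
the closure of $Z$ under them. The closure is reached in $\omega_1$ steps, so
$|\Sk(Z)|\le2^{\aleph_0}$. Also $\Sk$ is monotone.

Define $\ev:{}^\omega X\to N$ as follows. A constant sequence is sent to its value.
If $Z\subseteq X$ is countable and $|Z|\ge2$, there are $2^{\aleph_0}$ sequences with
range exactly $Z$; let $\ev$ map them onto $\Sk(Z)$. By monotonicity,
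\begin{enumerate}
\item[$(*)_2$] $\ev$ maps ${}^\omega Z$ onto $\Sk(Z)$, for every countably infinite
$Z\subseteq X$.
\end{enumerate}
Put $t(a)=\{\varphi\in\Delta:N\models\varphi[\ev\circ s_a]\}$. Clauses (a)--(d) are
immediate. For (e), let $\varphi=\exists\bar x_u\vartheta\in t(a)$ and let $Z$ be the
range of $a_0$. The assignment $\ev\circ s_a$ has values in $\Sk(Z)$, so there are
witnesses $e_i\in\Sk(Z)$ for $i\in u$. By $(*)_2$ we can choose
$w^a_\varphi(i,\cdot)$, for $i\in u$, such that
$\ev(a_0\circ w^a_\varphi(i,\cdot))=e_i$. For $i\notin u$ let
$w^a_\varphi(i,\cdot)=\rho_a(i,\cdot)$. Then (e) holds. The remaining $w^a_\varphi$
are arbitrary.
\end{proof}

\section{Two homogeneous models or one}

\subsection{The main theorem}\

\begin{theorem}\label{main}
Let $\psi\in\LL$ be a sentence with an infinite model. There are a countable complete
theory $T$, a type $p\in D(T)$ and a diagram $D_\psi\subseteq D(T)\setminus\{p\}$
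such that:

\noindent
1) Every $\aleph_1$-homogeneous model of $T$ has diagram $D(T)$ or $D_\psi$.

\noindent
2) If $\chi>\aleph_0$, and for every $\mu<\chi$ the sentence $\psi$ has a model of
cardinality $\ge\mu$, then $D_\psi$ is $\chi$-good.

\noindent
3) If $\mu=\mu^{\aleph_0}$ and $D_\psi$ is $\mu^+$-good, then $\psi$ has a model of
cardinality $\ge\mu$.
\end{theorem}

\begin{proof}
The theory is defined in \ref{theory}, and $p,D_\psi$ in \ref{defD}. The three parts
are \ref{two}, \ref{exist} and \ref{decode}.
\end{proof}

\begin{conclusion}\label{count}
For $\psi,T$ as above and $\mu=\mu^{\aleph_0}$,
\[
g_T(\mu^+)=\begin{cases}
2&\text{if $\psi$ has a model of cardinality $\ge\mu$,}\\
1&\text{otherwise.}
\end{cases}
\]
If $2^\mu=\mu^+$, this is the number of homogeneous models of $T$ of cardinality
$\mu^+$.
\end{conclusion}

\begin{proof}
$D(T)$ is always $\mu^+$-good. Now use \ref{main} and \ref{ls}(2).
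\end{proof}

For a sentence with no infinite model, the theory of dense linear orders without
endpoints satisfies \ref{count}.

\begin{discussion}
A model of $T$ has a base, in which elements name $\omega$-sequences. Two different
names code a natural number, the first place where their sequences differ, provided
that there is such a place. The type $p$ says that there is none.

Over the base there are two sorts $B,C$. Each of their elements selects some instances
of the rules from \ref{rep}. A pair $(b,c)$ carries a coloring, which has to obey the
instances selected by both. One element alone may select any instances at all. So
homogeneity supplies $b$ and $c$ which both select everything over a large set, and if
$p$ is omitted their coloring is a solution. Conversely, solutions are all that is
needed for amalgamation.

There are infinitely many rules, so the $m$-th one is given $m$ distinct dummy
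arguments. Only finitely many rules then apply to a given finite set. This yields
elimination of quantifiers and leaves no room for other diagrams.
\end{discussion}

\subsection{The theory}\

\begin{hypothesis}
In the rest of this section $\psi$ has an infinite model and
$\Sigma=\langle\sigma_m:m<\omega\rangle$ is given by \ref{rep}. So $\Sigma$ is
solvable on countable sets.
\end{hypothesis}

\begin{definition}\label{base}
1) The theory $T_0$ has sorts $P,Y$, a relation $<$ on each, a relation $\approx$ on
$P$, and functions $F_n:P\leftarrow Y$ for $n<\omega$. The $F_n(y)$ are the
\emph{coordinates} of $y$. A sequence from $P$ is \emph{admissible} when it is
strictly increasing and its terms are pairwise non-equivalent under $\approx$. The
axioms say:
\begin{enumerate}
\item[(a)] $(P,<)$ is a dense linear order without endpoints, and $\approx$ is an
equivalence relation with infinitely many classes, each of them dense;
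\item[(b)] $\langle F_n(y):n<\omega\rangle$ is admissible, for every $y$;
\item[(c)] every finite admissible sequence is $\langle F_i(y):i<n\rangle$ for some
$y$, where $n$ is its length;
\item[(d)] $(Y,<)$ is a dense linear order, and $y<y'$ whenever for some $n$ we have
$F_n(y)<F_n(y')$ and $F_i(y)=F_i(y')$ for all $i<n$.
\end{enumerate}
2) The \emph{fiber} over an admissible $\omega$-sequence is the set of $y$ having it
as sequence of coordinates. A structure is \emph{separated} when every fiber has at
most one element.

\noindent
3) For $y\ne y'$ let $d(y,y')$ be the least $n$ with $F_n(y)\ne F_n(y')$, and
$\infty$ if there is none. Let $d(y,y)=0$.
\end{definition}

\begin{remark}\label{easy}
In a model of $T_0$ the following hold.

\noindent
1) Fibers are convex, by (d).

\noindent
2) For all $y$ and $k<\omega$ there are $y^-<y<y^+$ with $d(y,y^-)=d(y,y^+)=k$.
Indeed, keep the first $k$ coordinates, move the next one down or up using (a), and
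apply (c).

\noindent
3) For $k<\omega$, the statement $d(y,y')=k$ is a quantifier-free formula.
\end{remark}

\begin{definition}\label{config}
Let $N\models T_0$. A \emph{configuration over $N$} consists of disjoint, possibly
empty, sets $U,B,C$, together with
\begin{align*}
&\pi_0,\pi_1:U\to Y^N,\\
&L^B_m\subseteq B\times U^2\times U^m,\qquad
L^C_m\subseteq C\times U^2\times U^m &&(m<\omega),\\
&G_m:B\times C\times U^2\times U^m\to Y^N &&(m<\omega),
\end{align*}
subject to (a) and (b) below. For $v\in U$, define $a^v\in I(P^N/{\approx})$ by
$a^v_\varepsilon(n)=F_n(\pi_\varepsilon v)/{\approx}$. Write
\[
\val_m(b,c,v,v',\bar w)=d\bigl(\pi_0v,\,G_m(b,c,v,v',\bar w)\bigr).
\]
The demands are:
\begin{enumerate}
\item[(a)] If $\bar w\in U^m$ has a repetition, then $L^B_m(b,v,v',\bar w)$ and
$L^C_m(c,v,v',\bar w)$ are false and $G_m(b,c,v,v',\bar w)=\pi_0v$.
\item[(b)] If $L^B_m(b,v,v',\bar w)$ and $L^C_m(c,v,v',\bar w)$, then $\sigma_m$ is
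true under the following reading. The variables $a,a'$ stand for $v,v'$. Their entries
are those of $a^v,a^{v'}$. For $z,z'\in\{v,v'\}$ and $j\le m$, the term $f_j(z,z')$
stands for $\val_j(b,c,z,z',\bar w\rest j)$.
\end{enumerate}
The elements of the configuration are those of $U\cup B\cup C$. Any set of elements
induces a \emph{subconfiguration}.
\end{definition}

\begin{remark}\label{fin}
Each instance of (b) is a quantifier-free condition in $N$ on finitely many values of
$\pi_0,\pi_1$ and the $G_j$. By (a), in a finite configuration only the indices
$m\le|U|$ matter. So a finite configuration is given by a finite relational structure
and a finite tuple from $Y^N$. For a fixed relational structure, being a configuration
is expressed by one quantifier-free formula about this tuple.
\end{remark}

\begin{definition}\label{theory}
1) A configuration $A$ over $N$ is \emph{$\chi$-rich} when the following holds. If
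$A_0\subseteq A$ has fewer than $\chi$ elements, and $A_1$ is a configuration over $N$
extending $A_0$ by one element, then $A_1$ embeds into $A$ over $A_0$ and $N$.

\noindent
2) $T$ is the theory, in the sorts $P,Y,U,B,C$, which says that $(P,Y)$ is a model $N$
of $T_0$ and that $(U,B,C)$ is an $\aleph_0$-rich configuration over $N$. We call $N$
the \emph{base}. By \ref{fin}, $T$ is a countable first order theory.
\end{definition}

\begin{claim}\label{amalg}
Let $A_1,A_2$ be configurations over $N$ whose intersection is a common
subconfiguration $A_0$. Assume that $\Sigma$ is solvable on a set of cardinality
$|A_0|+\aleph_0$. Then $A_1\cup A_2$ carries a configuration over $N$ extending both.
\end{claim}

\begin{proof}
Let $\pi_\varepsilon,L^B_m,L^C_m$ be the unions of those of $A_1$ and $A_2$. Let $X$
be the set of classes occurring in the $a^v$ for $v\in U^{A_0}$, and let
$\langle f_j:j<\omega\rangle$ be a solution on $X$.

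Call $(b,c)$ \emph{split} when neither $A_1$ nor $A_2$ contains both $b$ and $c$. For
such a pair no value of any $G_j$ has been defined. If $(b,c)$ is split, $v,v',\bar w$
are from $A_0$, and $\bar w$ has no repetition, use \ref{easy}(2) to choose
$G_j(b,c,v,v',\bar w)$ such that
\[
\val_j(b,c,v,v',\bar w)=f_j(a^v,a^{v'}).
\]
Let every other undefined value $G_j(b,c,v,v',\bar w)$ be $\pi_0v$.

Clause \ref{config}(a) is clear. For (b), suppose that $L^B_m(b,v,v',\bar w)$ holds in
$A_i$ and $L^C_m(c,v,v',\bar w)$ holds in $A_k$, where $i,k\in\{1,2\}$. If all these
elements lie in one of $A_1,A_2$, then both relations hold there, so the conclusion
does too. Otherwise $i\ne k$. Then $v,v',\bar w$ are from $A_0$, and so $(b,c)$ is
split. The required instance of $\sigma_m$ holds because the $f_j$ form a solution.
\end{proof}

\begin{claim}\label{rich}
Assume $N\models T_0$, $\chi>\aleph_0$, and $\Sigma$ is solvable on all sets of
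cardinality $<\chi$. Then there is a $\chi$-rich configuration over $N$. In particular
$T$ is consistent.
\end{claim}

\begin{proof}
The union of a chain of configurations over $N$ is a configuration. Given $A$, list up
to isomorphism the one-element extensions of its subconfigurations of cardinality
$<\chi$, and adjoin them one after another by \ref{amalg}. Starting from the empty
configuration, repeat this $\chi^+$ times. The union is $\chi$-rich.

For consistency take $\chi=\aleph_1$; we only need a model of $T_0$. Take any model
$P$ of \ref{base}(a), and let $Y$ be the set of all admissible $\omega$-sequences from
$P$, ordered lexicographically, with the coordinate maps. Clauses (b)--(d) follow from
(a). We call this the \emph{full base} on $P$. It is separated.
\end{proof}

\begin{claim}\label{qe}
$T$ is complete, and every isomorphism between substructures of models of $T$ is
elementary.
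\end{claim}

\begin{proof}
Let $M,M'$ be $\aleph_1$-saturated models of $T$. Consider the isomorphisms $\iota$
from a countable substructure of $M$ onto one of $M'$, whose domain has finitely many
elements of the sorts $U,B,C$. The empty map is one of them. It is enough to prove
that they form a back-and-forth system, and by symmetry we only extend the domain.

\medskip\noindent
\underline{Case 1}: An element of $P$.

We need an element in a given cut, which lies in a given class or outside countably
many classes. This is finitely satisfiable by \ref{base}(a).

\medskip\noindent
\underline{Case 2}: An element $y$ of $Y$.

First add its coordinates, by Case 1. By \ref{base}(d), the order between different
fibers is determined by the coordinates. So we need an element of the fiber over the
image sequence, in a given cut of the countably many elements of this fiber already in
the range. A finite part of this demand fixes finitely many coordinates, and imposes at
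most one relevant lower bound and one relevant upper bound. With no bounds use
\ref{base}(c). With one bound use \ref{easy}(2). With two bounds use density and
\ref{easy}(1).

\medskip\noindent
\underline{Case 3}: An element $e$ of $U\cup B\cup C$.

Let $A_0$ be the finite configuration in the domain of $\iota$, and let
$A_1=A_0\cup\{e\}$. By Case 2 we can add to the domain the finitely many values of
$\pi_0,\pi_1,G_m$ on $A_1$. Moving $A_1$ by $\iota$ gives a one-element extension of
$\iota(A_0)$, which is a configuration over the base of $M'$ by \ref{fin}. Richness
provides the image of $e$.
\end{proof}

\subsection{The two diagrams}\

\begin{definition}\label{defD}
1) $p(y,y')$ is the type saying that $y<y'$ and $F_n(y)=F_n(y')$ for all $n$. It is
consistent by \ref{easy}(2), and complete by \ref{qe}.

\noindent
2) $D_\psi$ is the set of types of those finite tuples, in models of $T$, which
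generate a separated substructure. So $p\notin D_\psi$.
\end{definition}

\begin{claim}\label{two}
Let $M\models T$ be $\aleph_1$-homogeneous.

\noindent
1) The fiber over every admissible $\omega$-sequence from $P^M$ is non-empty.

\noindent
2) If $M$ is separated then $D(M)=D_\psi$. Otherwise $D(M)=D(T)$.
\end{claim}

\begin{proof}
1) Pick any $y\in Y^M$. By \ref{qe}, the map sending its sequence of coordinates to
the given sequence is elementary. Extend this map to $y$.

\noindent
2) First note:
\begin{enumerate}
\item[$(*)$] if $M$ is not separated, then all its fibers are infinite.
\end{enumerate}
[Why? Some element of $Y^M$ has a larger element in its fiber. All elements of $Y^M$
have the same type, by \ref{qe}. So by homogeneity each of them has a larger element
in its fiber. Now use part (1).]

Let $A$ be a finitely generated substructure of a model of $T$, and assume that $A$ is
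separated if $M$ is. We embed $A$ into $M$. By \ref{fin}, $P^A$ is countable and the
other sorts of $A$ are finite. Embed $(P^A,<,\approx)$ into $P^M$, one element at a
time, by \ref{base}(a). Next map each fiber of $A$ into the corresponding fiber of
$M$, preserving the order; this is possible by part (1) and $(*)$. By \ref{base}(d) we
have embedded the base of $A$. The rest of $A$ is now a finite configuration over the
base of $M$, and we embed it one element at a time by richness.

By \ref{qe} this embedding is elementary. So $D(M)=D(T)$ if $M$ is not separated, and
$D(M)\supseteq D_\psi$ if it is. In the latter case $D(M)\subseteq D_\psi$ is trivial.
\end{proof}

\subsection{Given models of $\psi$}\

\begin{claim}\label{exist}
Part (2) of Theorem \ref{main} holds.
\end{claim}

\begin{proof}
Let $P$ be a $\chi$-saturated model of \ref{base}(a), and let $N$ be the full base on
$P$. By \ref{rep}(A) and \ref{rich} there is a $\chi$-rich configuration over $N$.
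Together they form a separated model $M$ of $T$, of cardinality $\ge\chi$. By
\ref{two} it is enough to show that $M$ is $\chi$-homogeneous.

As $\chi>\aleph_0$, a set of cardinality $<\chi$ generates a substructure of
cardinality $<\chi$. So by \ref{qe} we have to extend an isomorphism $\iota$ between
two such substructures.

We can add an element of $P$ to its domain, by saturation. To add $y\in Y$, first add
its coordinates. Their images form an admissible sequence, which is an element of $Y$,
and we send $y$ to it. Equality and order on $Y$ are determined by the coordinates, so
the map is still an isomorphism. Iterating, we can add any set of fewer than $\chi$
elements of $N$.

Finally let $e\in U\cup B\cup C$. Let $A_0$ be the configuration in the domain of
$\iota$, and $A_1=A_0\cup\{e\}$. The functions $\pi_0,\pi_1,G_m$ take fewer than
$\chi$ values on $A_1$, and we add these to the domain. Move $A_1$ by $\iota$ to a
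one-element extension of $\iota(A_0)$. It is a configuration over $N$ by \ref{fin}, so
$\chi$-richness gives the image of $e$.
\end{proof}

\subsection{Given a homogeneous model}\

\begin{claim}\label{decode}
Let $\mu=\mu^{\aleph_0}$, and let $M\models T$ be $\mu^+$-homogeneous and omit $p$.
Then $\psi$ has a model of cardinality $\ge\mu$.
\end{claim}

\begin{proof}
Choose an increasing sequence of $\mu$ pairwise non-equivalent elements of $P^M$. This
is possible by \ref{km}(1)(a): at each step the demands determine a complete type, by
\ref{qe}, and its restrictions to finite sets are realized. Let $X$ be the set of the
classes of these elements.

As the classes are dense, each one-to-one $\omega$-sequence from $X$ has an increasing
sequence of representatives. The fiber over it is non-empty, by \ref{two}(1). So by
richness, for each $a\in I(X)$ there is $v_a\in U^M$ with $a^{v_a}=a$. Let
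$A=\{v_a:a\in I(X)\}$. Its cardinality is $\mu^{\aleph_0}=\mu$.

For $A'\subseteq A$, say that $b\in B^M$ is \emph{full on $A'$} when
$L^B_m(b,v,v',\bar w)$ holds for all $m$, all $v,v'\in A'$ and all $\bar w\in(A')^m$
without repetition. Define the same for $c\in C^M$, using $L^C_m$.
\begin{enumerate}
\item[$(*)$] Some $b\in B^M$ is full on $A$, and so is some $c\in C^M$.
\end{enumerate}
[Why? Let $A'\subseteq A$ be finite. Adjoining to $A'$ one full element of sort $B$
gives a configuration: its sort $C$ is empty, so there are no values of $G_m$ to
define and \ref{config}(b) is vacuous. By richness some element of $B^M$ is full on
$A'$. By \ref{qe} all such elements have the same type $q_{A'}$ over $A'$. So the
$q_{A'}$ are the restrictions of one complete type over $A$, which is realized by
\ref{km}(1)(a). The argument for $C$ is the same.]

Fix such $b,c$, and distinct $w_0,w_1,\ldots\in A$. For $a,a'\in I(X)$ put
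\[
f_j(a,a')=\val_j(b,c,v_a,v_{a'},w_0,\dots,w_{j-1}).
\]
Since $M$ omits $p$, these values are natural numbers. For all $m,a,a'$, both
relations in \ref{config}(b) hold of $v_a,v_{a'},w_0,\dots,w_{m-1}$. So the $f_j$
satisfy $\sigma_m$ at $(a,a')$. Thus $\Sigma$ is solvable on the uncountable set $X$,
and \ref{rep}(B) finishes the proof.
\end{proof}

\section{The value of the Hanf number}

We start with two instances of \ref{main}.

\begin{conclusion}\label{examples}
1) There is $T$ such that $g_T(\chi)=2$ for all uncountable
$\chi\le(\beth_{(2^{\aleph_0})^+})^+$, and $g_T(\chi)=1$ for all large enough $\chi$.

\noindent
2) There is $T$ such that, for uncountable $\chi$, we have $g_T(\chi)=1$ if there is a
strongly inaccessible cardinal $<\chi$, and $g_T(\chi)=2$ otherwise.

\noindent
3) Under GCH the same holds for $h_T(\chi)$, for regular $\chi$.
\end{conclusion}

\begin{proof}
Recall that $\LL$ expresses that a linear order is a well-order.

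\noindent
1) Let $\theta=(2^{\aleph_0})^+$. Let $\psi$ describe an infinite well-order $W$, a
relation coding for each proper initial segment of $W$ an injection of it into
$\mathcal P(\omega)$, and an extensional relation on the universe with a strictly
increasing rank function into $W$. Then $W$ has order type $\le\theta$, so a model has
at most $|V_\theta|=\beth_\theta$ elements. Also $V_\theta$ can be expanded to a
model. Apply \ref{main}. This sentence also shows that $\beth_\theta<H(\LL)$.

\noindent
2) Let $\psi$ say that the universe is well-ordered with a last element, and that for
each $\delta>\omega$ in it we are given some $\beta<\delta$ and either a cofinal map
from $\beta$ to $\delta$ or an injection of $\delta$ into $\mathcal P(\beta)$. These
are coded by ternary relations. Such witnesses exist exactly when $\delta$ is not
strongly inaccessible. So $\psi$ has a model of cardinality $\ge\mu$ if and only if
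there is no strongly inaccessible cardinal $\le\mu$. Apply \ref{main}, using part (3)
with $\mu$ the first strongly inaccessible cardinal, if there is one.

\noindent
3) By \ref{ls}(2).
\end{proof}

Recall from \cite{BM} that $\kappa$ is \emph{$\omega_1$-strongly compact} when for
every set $S$ there is a countably complete fine ultrafilter on $[S]^{<\kappa}$.
Every strongly compact cardinal has this property. Part (3) below is an ultrapower
argument of the kind used in \cite{BB}.

\begin{theorem}\label{value}
1) $H(\LL)\le\Hh\le\ell$.

\noindent
2) If $V=L$, then $H(\LL)=\Hh=\ell$.

\noindent
3) If $\kappa$ is $\omega_1$-strongly compact, then $\Hh\le\kappa$.
\end{theorem}

\begin{proof}
1) Let $\psi$ have a model of cardinality $\ge\Hh$, and take $T$ from \ref{main}. Then
$g_T(\Hh^+)=2$. Hence $g_T(\mu^+)=2$ for all $\mu\ge\Hh$, and by \ref{count} the
sentence $\psi$ has arbitrarily large models. This proves the first inequality.

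For the second, let $T$ be any theory, coded by $r\subseteq\omega$. Let $n<\omega$ be
the number of values of $g_T$ on the uncountable regular cardinals. By \ref{ls}(2), for
such a cardinal $\chi$, each $\chi$-good diagram has a witness with universe included
in $V_{\chi+1}$. So if $\alpha>\chi$ is a limit ordinal, $V_\alpha$ computes correctly
the set of $\chi$-good diagrams, and whether two such sets are equinumerous. Let
$\varphi$ say that there is no largest ordinal, and that there are $n$ uncountable
regular cardinals whose sets of good diagrams are pairwise not equinumerous. Let
$\alpha$ be the ordinal described by $\varphi$ and $r$. Then $g_T$ reaches its last
value below $\alpha$, and $\alpha\le|V_\alpha|\le\ell$.

\noindent
2) We show $\ell\le H(\LL)$ by the familiar condensation argument. Let $\alpha$ be
described by $\varphi$ and $r$, and let $\nu=|V_\alpha|$, so $\nu>\aleph_0$. There is
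a first order sentence whose transitive models are exactly the $L_\gamma$ with $\gamma$
limit, see \cite[Ch.~13]{Je}. Let $\psi$ be its conjunction with the following:
\begin{enumerate}
\item[(a)] membership is extensional and well-founded, and a new constant denotes $r$;
\item[(b)] there is no sequence $\langle W_\xi:\xi\le\beta\rangle$, with
$\beta>\omega$, such that each $W_\xi$ is the set of all $x$ included in some
$W_\zeta$ with $\zeta<\xi$, and $\varphi$ holds in $(W_\beta,\in,r)$.
\end{enumerate}
If $\gamma\ge\nu^+$, then $\langle V_\xi:\xi\le\alpha\rangle\in L_\gamma$ refutes (b).
So $\psi$ has no model of cardinality $\ge\nu^+$.

On the other hand, $L_\nu$ consists of the sets whose transitive closure has
cardinality $<\nu$. It contains $r$ and all subsets of its members. So a sequence
which satisfies the recursion of (b) in $L_\nu$ is $\langle V_\xi:\xi\le\beta\rangle$,
with $|V_\beta|<\nu$. Then $\beta<\alpha$, so $\varphi$ fails in $(V_\beta,\in,r)$ if
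$\beta>\omega$. Hence $L_\nu\models\psi$, and $\nu<H(\LL)$.

\noindent
3) Let $M$ be $\kappa$-homogeneous of cardinality $\ge\kappa$, and $D=D(M)$. It is
enough to show that $D$ is $\chi$-good for every $\chi$.
\begin{enumerate}
\item[$(*)$] Let $N$ be a $D$-model and $A\subseteq N$. Let $q$ be the type over $A$
of an element $e$ such that $A\cup\{e\}$ is a $D$-set. Then $q$ is realized in a proper
elementary extension of $N$ which is a $D$-model.
\end{enumerate}
[Why? For $s\in[N]^{<\kappa}$, use \ref{km}(1) to choose an elementary map
$\iota_s:s\to M$ and an element $e_s\in M$ realizing $\iota_s(q\rest(A\cap s))$. Choose
also $e'_s\in M\setminus\iota_s(s)$. Take the ultrapower of $M$ by a countably
complete fine ultrafilter on $[N]^{<\kappa}$. The $\iota_s$ induce an elementary
embedding of $N$, the $e_s$ give a realization of $q$, and the $e'_s$ give a new
element. As the vocabulary is countable, a finite tuple in the ultrapower has the same
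type as almost all of its components. So the ultrapower is a $D$-model.]

Unions of elementary chains of $D$-models are $D$-models. So by $(*)$ there is a
strictly increasing elementary chain of $D$-models of length $\chi^+$, starting from
$M$, in which all types as in $(*)$ over subsets of one model are realized in the next.
Its union is $\chi$-homogeneous, has diagram $D$, and has cardinality $\ge\chi$.
\end{proof}

\begin{conclusion}
Assume that a strongly compact cardinal is consistent. Then ZFC together with the
existence of a measurable cardinal does not decide whether $\Hh$ is larger than the
first measurable cardinal.
\end{conclusion}

\begin{proof}
Kunen \cite{Kun} proved that in the inner model $L[\mathcal U]$ for a measurable
cardinal, $H(\LL)$ is larger than that cardinal; there use \ref{value}(1). Magidor
\cite{Ma} proved that the first measurable cardinal can be strongly compact; there use
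\ref{value}(3).
\end{proof}

\begin{thebibliography}{KLH}

\bibitem[BM]{BM} J. Bagaria and M. Magidor, \emph{On $\omega_1$-strongly compact
cardinals}, J. Symbolic Logic \textbf{79} (2014), 266--278.

\bibitem[BB]{BB} J. T. Baldwin and W. Boney, \emph{Hanf numbers and presentation
theorems in AECs}, in: Beyond First Order Model Theory, CRC Press, 2017.

\bibitem[BKS]{BKS} J. T. Baldwin, A. Kolesnikov and S. Shelah, \emph{The amalgamation
spectrum}, J. Symbolic Logic \textbf{74} (2009), 914--928.

\bibitem[BS]{BS} J. T. Baldwin and S. Shelah, \emph{A Hanf number for saturation and
omission}, Fund. Math. \textbf{213} (2011), 255--270.

\bibitem[GL]{GL} R. Grossberg and O. Lessmann, \emph{Shelah's stability spectrum and
homogeneity spectrum in finite diagrams}, Arch. Math. Logic \textbf{41} (2002), 1--31.

\bibitem[Je]{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[KM]{KM} H. J. Keisler and M. D. Morley, \emph{On the number of homogeneous
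models of a given power}, Israel J. Math. \textbf{5} (1967), 73--78.

\bibitem[KLH]{KLH} A. Kolesnikov and C. Lambie-Hanson, \emph{The Hanf number for
amalgamation of coloring classes}, J. Symbolic Logic \textbf{81} (2016), 570--583.

\bibitem[Kud1]{Ku1} K. Zh. Kudaibergenov, \emph{Questions of Keisler and Morley},
Dokl. Akad. Nauk SSSR \textbf{291} (1986), 292--293.

\bibitem[Kud2]{Ku2} K. Zh. Kudaibergenov, \emph{The number of homogeneous models of a
complete theory}, Trudy Inst. Mat. Sib. Otd. AN SSSR \textbf{8} (1988), 77--92.

\bibitem[Kud3]{Ku3} K. Zh. Kudaibergenov, \emph{Homogeneous models and stable
diagrams}, Siberian Math. J. \textbf{43} (2002), 858--867.

\bibitem[Kun]{Kun} K. Kunen, \emph{Some applications of iterated ultrapowers in set
theory}, Ann. Math. Logic \textbf{1} (1970), 179--227.

\bibitem[Ma]{Ma} M. Magidor, \emph{How large is the first strongly compact cardinal?
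or A study on identity crises}, Ann. Math. Logic \textbf{10} (1976), 33--57.

\bibitem[Sh1]{Sh3} S. Shelah, \emph{Finite diagrams stable in power}, Ann. Math. Logic
\textbf{2} (1970), 69--118.

\bibitem[Sh2]{Sh1048} S. Shelah, \emph{Hanf number for the strictly stable cases},
Math. Log. Q. \textbf{66} (2020), 280--294.

\end{thebibliography}

\end{document}
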